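\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\D}{\Delta_D}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\title[Critical SQG in bounded domains]{A short proof of global regularity for critical SQG in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Constantin, Ignatova and Nguyen on global regularity for the critical dissipative SQG equation in smooth bounded planar domains. The Dirichlet heat flow preserves a class of moduli of continuity exactly. This allows the method of Kiselev, Nazarov and Volberg to be applied up to the boundary, without charts, extensions or commutators. Every H\"older exponent is propagated, uniformly in time. We also show that persistence of $H^m$ regularity up to the boundary requires a compatibility condition when $m>5/2$, holds under this condition when $m<7/2$, and can fail when $m\ge 7/2$.
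\end{abstract}

\maketitle

\section{Introduction}

The surface quasigeostrophic equation (SQG) comes from the dynamics of rotating stratified fluids (\cite{held}), and is much studied because of its analogy with the three dimensional Euler equations (\cite{cmt}). Dissipation by the square root of the Laplacian is critical, in the sense that the $L^\infty$ norm, which the evolution controls, is scale invariant. In the absence of boundaries, global regularity for the critical equation is due to Caffarelli and Vasseur \cite{caf} and to Kiselev, Nazarov and Volberg \cite{knv}. Other proofs are in \cite{kn,cv,ctv}, and a short one for the torus was given recently in \cite{cas}.

The proof in \cite{knv} exhibits a modulus of continuity $\omega$ that solutions cannot lose. Suppose that $\theta$ has modulus $\omega$ and that $\theta(x)-\theta(y)=\omega(|x-y|)$ for two points $x,y$. Then the dissipation reduces this difference faster than the flow can bring the two points together. In \cite{knv} the dissipation is estimated from its explicit, translation invariant kernel.

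In a bounded domain $\Omega\subset\Rr^2$ with smooth boundary the equation is
\be\label{sqg}
\pa_t\theta+u\cdot\na\theta+\Lambda\theta=0,\qquad u=\na^\perp\Lambda^{-1}\theta ,
\ee
where $\Lambda=(-\D)^{1/2}$, $\D$ is the Dirichlet Laplacian and $\na^\perp=(-\pa_2,\pa_1)$. Its study by means of the heat semigroup began in \cite{ci,sqgb}, where local solutions in $H^2$ and global interior bounds were obtained; see also \cite{ig,ci3}. Stokols and Vasseur \cite{sv} constructed weak solutions that are H\"older continuous up to the boundary, using De Giorgi's method. Global regularity was proved by Constantin, Ignatova and Nguyen \cite{cin}. They localize, flatten the boundary and reflect, which turns \eqref{sqg} into a system of nonlocal equations in the plane with Lipschitz coefficients. They then couple a nonlinear maximum principle for this system with a Schauder theory developed for the purpose. The forced equation and data in $H^1_0$ are considered in \cite{al}.

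\subsection{Main Results and Outline of the Proofs}

The notion of solution is specified in Section \ref{prelims}. It includes classical solutions and solutions in $L^\infty(0,T;H_0^1\cap H^2)$. We prove

\begin{thm}\label{globreg}
Let $\Omega\subset\Rr^2$ be a smooth bounded domain, $m>5/2$ and $\theta_0\in H_0^1(\Omega)\cap H^m(\Omega)$. Then \eqref{sqg} has a unique global solution with datum $\theta_0$. For every $T>0$,
\[
\theta\in L^\infty(0,T;H_0^1(\Omega)\cap H^2(\Omega))\cap L^\infty(0,T;H^m_{loc}(\Omega)).
\]
If $m<7/2$ and $\Delta\theta_0=0$ on $\pa\Omega$, then $\theta\in L^\infty(0,T;H_0^1(\Omega)\cap H^m(\Omega))$.
\end{thm}

Theorem 1 of \cite{cin} states the last conclusion for all $m>5/2$, with no condition on $\Delta\theta_0$. (Statements of \cite{cin} are quoted from its arXiv version.) We do not prove it in that form, because in that form it is false. Both restrictions are needed:

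\begin{prop}\label{sharp}
{\rm (i)} If $m>5/2$ and the solution in Theorem \ref{globreg} belongs to $L^\infty(0,T;H^m(\Omega))$ for some $T>0$, then $\Delta\theta_0=0$ on $\pa\Omega$.

{\rm (ii)} In the unit disk there is a datum $\theta_0$, the sum of two Dirichlet eigenfunctions, whose solution does not belong to $L^\infty(0,T;H^{7/2}(\Omega))$ for any $T>0$.
\end{prop}

Reading $H^m$ as the domain of $\Lambda^m$ takes care of (i), but not of (ii). The substance of Theorem \ref{globreg} lies in the following result.

\begin{thm}\label{apriori}
Let $0<\alpha<1$ and let $\theta_0\in C^\alpha(\Ob)$ vanish on $\pa\Omega$. Then \eqref{sqg} has a unique global solution with datum $\theta_0$. There is a constant $C=C(\Omega,\alpha)$ such that, with
\be\label{K}
K=\|\theta_0\|_{C^\alpha}\exp\exp\big(C(1+\|\theta_0\|_{L^\infty})\big),
\ee
we have for all $T>0$
\be\label{main}
\sup_{t\ge0}\|\theta(t)\|_{C^\alpha}\le K,\qquad
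\int_0^T\|\theta(t)\|_{C^{1+\frac\alpha2}}\,dt\le C(1+T)(1+K)^{\frac3\alpha}.
\ee
For $t>0$, $\theta(t)$ belongs to $C^\infty(\Omega)$ and to the domain of $\Lambda^s$ for every $s<7/2$. The norms $\|\Lambda^s\theta(t)\|_{L^2}$, $s<7/2$, decay exponentially as $t\to\infty$.
\end{thm}

This contains the a priori bound of \cite[Theorem 2]{cin}, in which $\alpha(1+\|\theta_0\|_{L^\infty})$ is assumed small. Under that assumption the double exponential in \eqref{K} is bounded in terms of $\alpha$ and $\Omega$.

The proof rests on one observation. Since $\Lambda f$ is a superposition of the differences $f-e^{\tau\D}f$ with positive weights, any quantity that the heat flow never increases, and halves by time $\tau_0$, is damped by $\Lambda$ at a rate at least $c\tau_0^{-1/2}$. We use this twice.

The first quantity is the increment $\theta(x)-\theta(y)$ at a pair of points where a modulus $\omega$ is attained. Here we need the heat flow to preserve $\omega$ with no loss. This follows from the maximum principle for the heat equation, provided that $\omega$ is a concave function of $\log(1+\xi/r)$, where $r$ is the radius of an exterior disk. The curvature of the boundary therefore produces no error term, and the argument of \cite{knv} gives the $C^\alpha$ bound. The second quantity is $\|\Delta\theta\|_{L^p}$. Given the $C^\alpha$ bound, its damping is superlinear and dominates the nonlinear term. This gives global existence and the second bound in \eqref{main}.

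Several ingredients are borrowed. The first contact argument, the doubly logarithmic growth of $\omega$ and the form of the velocity estimate are those of \cite{knv}. The use of barriers and of comparison with translates is classical for second order equations; see \cite[Chapter 14]{gt} for barriers and \cite{ac} for moduli of continuity. Bounding $\Lambda$ from below by its large scale part is the idea of the nonlinear maximum principle of \cite{cv}, which was expressed through the heat semigroup in \cite{ci} and through the Poisson semigroup in \cite{cas}. The $H^2$ Galerkin estimate is from \cite{sqgb}, and $L^p$ estimates of $\Delta\theta$ were used for local existence in \cite{cn}. The contribution here is to see that these combine without loss at the boundary. The only results we quote without proof are classical and linear.

Section \ref{prelims} fixes notation and proves uniqueness. Section \ref{heat} contains the estimates for the heat semigroup, and Section \ref{linear} the local theory. The H\"older bound is proved in Section \ref{holder}, and the theorems in Section \ref{global}. Appendix 1 treats interior regularity and Appendix 2 proves Proposition \ref{sharp}. Neither appendix is needed for global existence or for the bounds up to the boundary.

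\section{Preliminaries}\label{prelims}

Let $V^s$ be the domain of $\Lambda^s$, with norm $\|f\|_s=\|\Lambda^sf\|_{L^2}$, and let $V^{-s}$ be its dual. These spaces form a Hilbert interpolation scale. We write $d(x)$ for the distance to $\pa\Omega$ and $[f]_\alpha$ for the H\"older seminorm on $\Ob$. Unless otherwise stated, constants $c,C>0$ depend only on $\Omega$ and on the exponents involved. Because $\Omega$ is smooth and connected, $|f(x)-f(y)|\le C|x-y|\,\|\na f\|_{L^\infty}$ on $\Ob$. By the spectral theorem,
\be\label{rep}
\Lambda f=\frac1{2\sqrt\pi}\int_0^\infty(f-e^{\tau\D}f)\,\frac{d\tau}{\tau^{3/2}},\qquad
\Lambda^{-1}f=\frac1{\sqrt\pi}\int_0^\infty e^{\tau\D}f\,\frac{d\tau}{\tau^{1/2}} .
\ee
The first integral converges in $V^s$, as an improper integral, when $f\in V^{s+1}$.

Besides Sobolev embeddings, interpolation and elliptic regularity, we use the following facts.

\smallskip
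\noindent(A) (\cite{fuj}, \cite[Chapter 1]{lm}.) For $s\ge0$, $V^s$ embeds in $H^s(\Omega)$. With equivalent norms, $V^s=H^s$ for $0\le s<\frac12$, $V^s=H^s\cap H_0^1$ for $1\le s<\frac52$, and $V^s=\{f\in H^s\cap H_0^1:\Delta f|_{\pa\Omega}=0\}$ for $\frac52<s<\frac92$. Also, $\int_\Omega f^2/d\le C\|f\|_{1/2}^2$.

\smallskip
\noindent(B) The operators $e^{\tau\D}$ are contractions in every $L^p$. If $f\in C(\Ob)$ vanishes on $\pa\Omega$, then $e^{\tau\D}f$ is continuous on $\Ob\times[0,\infty)$. For $f\in L^\infty$,
\be\label{smoothing}
\|\na^ke^{\tau\D}f\|_{L^\infty}\le C\tau^{-k/2}\|f\|_{L^\infty},\qquad k=1,2,\quad\tau>0 .
\ee
For $\tau\le1$ this follows from the Green function bounds in \cite[Chapter IV, \S16]{lsu}. For $\tau\ge1$ the left side decays exponentially.

\smallskip
\noindent(C) (\cite{shen}.) $\|\na\Lambda^{-1}f\|_{L^p}\le C\|f\|_{L^p}$ for $1<p<\infty$. For $p=2$ the two norms are equal.

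\smallskip
A \emph{solution} on $[0,T]$ is a function $\theta\in C([0,T];L^2)$ that belongs to $L^\infty(\varepsilon,T;W_0^{1,4})$ for all $\varepsilon>0$ and satisfies \eqref{sqg} in distributions. Then $u\in L^\infty(\varepsilon,T;H^1)$, and each term of \eqref{sqg} is in $L^\infty(\varepsilon,T;L^2)$.

\begin{lemma}\label{unique}
If $\theta,\tilde\theta$ are solutions and $\na\theta\in L^1(0,T;L^\infty)$, then
\[
\|\theta(t)-\tilde\theta(t)\|_{L^2}\le\|\theta(0)-\tilde\theta(0)\|_{L^2}\exp\int_0^t\|\na\theta\|_{L^\infty}\,dt' .
\]
\end{lemma}

\begin{proof}
The difference $\delta=\theta-\tilde\theta$ satisfies $\pa_t\delta+\tilde u\cdot\na\delta+\Lambda\delta=-(u-\tilde u)\cdot\na\theta$, and $\|u-\tilde u\|_{L^2}=\|\delta\|_{L^2}$. Multiply by $\delta$, apply Gronwall's lemma on $[\varepsilon,t]$, and let $\varepsilon\to0$.
\end{proof}

\section{The heat semigroup and moduli of continuity}\label{heat}

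Fix $\alpha\in(0,1)$. Fix also $r>0$ such that every point of $\pa\Omega$ lies on the boundary of an open disk of radius $r$ disjoint from $\Omega$. Put
\[
\rho(\xi)=\log(1+\xi/r).
\]
We call $\omega$ \emph{admissible} if $\omega(\xi)=F(\rho(\xi)^\alpha)$, where $F$ is smooth, concave and strictly increasing on $[0,\infty)$ and $F(0)=0$. Such an $\omega$ is concave and increasing. The concavity of $\rho$ and $F$ gives
\be\label{growth}
\omega(\lambda\xi)\le\lambda^\alpha\omega(\xi)\qquad\text{for }\lambda\ge1 .
\ee
We say that $f$ \emph{obeys} $\omega$ if $f=0$ on $\pa\Omega$ and $|f(x)-f(y)|\le\omega(|x-y|)$ for all $x,y\in\Ob$. Since $\rho(\xi)$ is comparable to $\xi$ on $[0,\operatorname{diam}\Omega]$, a $C^\alpha$ function $f$ that vanishes on $\pa\Omega$ obeys $C[f]_\alpha\rho^\alpha$. No constant in this section depends on $F$.

\begin{lemma}\label{preserve}
If $f$ obeys an admissible $\omega$, then so does $e^{\tau\D}f$ for every $\tau>0$, and
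\be\label{deriv}
\|\na^ke^{\tau\D}f\|_{L^\infty}\le C\tau^{-k/2}\omega(\sqrt\tau),\qquad k=1,2 .
\ee
\end{lemma}

\begin{proof}
Let $v(\cdot,\tau)=e^{\tau\D}f$. We apply the maximum principle for the heat equation three times.

1) Let $y\in\pa\Omega$ and let $B(z,r)$ be an exterior disk touching at $y$. The function
\[
\Phi(x)=\omega(|x-z|-r)=F\Big(\big(\log\tfrac{|x-z|}{r}\big)^\alpha\Big)
\]
is a concave function of a harmonic function, so $\Delta\Phi\le0$ in $\Omega$. The shortest segment from $x\in\Omega$ to the closed disk has length $|x-z|-r$ and meets $\pa\Omega$. Hence $|f|\le\Phi$. As $\Phi\ge0$ on $\pa\Omega$, we obtain
\be\label{barrier}
|v(x,\tau)|\le\Phi(x)\le\omega(|x-y|)\qquad\text{for }x\in\Ob,\ y\in\pa\Omega .
\ee

2) For $h\in\Rr^2$, the function $v(x+h,\tau)-v(x,\tau)$ solves the heat equation in the open set $\Omega\cap(\Omega-h)$. At $\tau=0$ its absolute value is at most $\omega(|h|)$. On the boundary of this set one of the points $x,x+h$ lies on $\pa\Omega$, so the same bound holds there by \eqref{barrier}. It therefore holds everywhere, and $v(\cdot,\tau)$ obeys $\omega$.

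3) Fix $x_0\in\Omega$ and $\tau_0>0$. By \eqref{growth}, $\omega(\xi)\le\omega(\sqrt{\tau_0})(1+\xi^2/\tau_0)$. On the parabolic boundary of $\Omega\times(0,\infty)$ we have $v=f$, and so
\[
|v(x,\tau)-f(x_0)|\le\omega(\sqrt{\tau_0})\Big(1+\frac{|x-x_0|^2+4\tau}{\tau_0}\Big)
\]
there. The right side solves the heat equation, so the inequality holds inside as well. Taking $(x,\tau)=(x_0,\tau_0)$ shows that $\|f-e^{\tau\D}f\|_{L^\infty}\le5\,\omega(\sqrt\tau)$ for all $\tau>0$. Now let $\tau_j=2^j\tau$ and use the telescoping sum
\[
e^{\tau\D}f=\sum_{j\ge0}e^{\tau_j\D}\big(f-e^{\tau_j\D}f\big).
\]
By \eqref{smoothing} and \eqref{growth}, $\|\na^ke^{\tau\D}f\|_{L^\infty}\le C\tau^{-k/2}\omega(\sqrt\tau)\sum_{j\ge0}2^{j(\alpha-k)/2}$. This is \eqref{deriv}.
\end{proof}

\begin{lemma}\label{velocity}
If $f$ obeys an admissible $\omega$ and $u=\na^\perp\Lambda^{-1}f$, then
\[
|u(x)-u(y)|\le C\int_0^{|x-y|}\frac{\omega(\eta)}{\eta}\,d\eta\qquad\text{for }x,y\in\Ob .
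\]
\end{lemma}

\begin{proof}
Let $\xi=|x-y|$. By \eqref{deriv}, the values of $\na e^{\tau\D}f$ at $x$ and $y$ differ by at most $C\min\{1,\xi/\sqrt\tau\}\,\omega(\sqrt\tau)/\sqrt\tau$. Substituting $\tau=\eta^2$ in \eqref{rep}, we get
\[
|u(x)-u(y)|\le C\int_0^\xi\frac{\omega(\eta)}\eta\,d\eta+C\xi\int_\xi^\infty\frac{\omega(\eta)}{\eta^2}\,d\eta .
\]
The last term is at most $C\omega(\xi)$ by \eqref{growth}, and $\omega(\xi)\le\int_0^\xi\omega(\eta)\eta^{-1}d\eta$ by concavity.
\end{proof}

The next lemma is the observation described in the introduction.

\begin{lemma}\label{damping}
Let $f\in V^{s+1}$ and let $\ell$ be a bounded linear functional on $V^s$. Suppose that $\ell(e^{\tau\D}f)\le\ell(f)$ for all $\tau>0$ and that $\ell(e^{\tau\D}f)\le\frac12\ell(f)$ for $\tau\ge\tau_0$. Then
\[
\ell(\Lambda f)\ge\frac{\ell(f)}{2\sqrt{\pi\tau_0}} .
\]
\end{lemma}

\begin{proof}
Apply $\ell$ to the first formula in \eqref{rep} and discard the nonnegative contribution of $\tau<\tau_0$.
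\end{proof}

\begin{coro}\label{twopoint}
Let $f\in V^3$ obey an admissible $\omega$. If $x,y\in\Ob$, $\xi=|x-y|>0$ and $f(x)-f(y)=\omega(\xi)$, then
\[
\Lambda f(x)-\Lambda f(y)\ge c\,\frac{\omega(\xi)}{\xi}.
\]
\end{coro}

\begin{proof}
The functional $\ell(g)=g(x)-g(y)$ is bounded on $V^2$. By Lemma \ref{preserve}, $\ell(e^{\tau\D}f)\le\omega(\xi)=\ell(f)$. For $\tau\ge\xi^2$, \eqref{deriv} and \eqref{growth} give
\[
\ell(e^{\tau\D}f)\le C\xi\,\frac{\omega(\sqrt\tau)}{\sqrt\tau}\le C\Big(\frac{\xi}{\sqrt\tau}\Big)^{1-\alpha}\ell(f).
\]
So Lemma \ref{damping} applies with $\tau_0$ a fixed large multiple of $\xi^2$.
\end{proof}

\section{The Linear Equation and Local Existence}\label{linear}

Let $\psi\in V^3$ and $u=\na^\perp\psi$. Then $u\in H^2$ is divergence free and tangent to $\pa\Omega$. The operator $u\cdot\na$ is antisymmetric and maps $V^1$ to $V^0$. It also maps $V^2$ to $V^1$: indeed $u\cdot\na v\in H^1$ for $v\in V^2$, and its trace vanishes because $\na v$ is normal to $\pa\Omega$. By duality and interpolation,
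\be\label{transport}
\|u\cdot\na v\|_{s-1}\le C\|\psi\|_3\|v\|_s,\qquad 0\le s\le2 .
\ee
For $v\in V^{5/2}$ we have, in $V^{-1}=H^{-1}$,
\be\label{leibniz}
\Delta(u\cdot\na v)=u\cdot\na\Delta v+R(u,v),\qquad R(u,v)=2\sum_{j=1}^2\pa_ju\cdot\na\pa_jv+\Delta u\cdot\na v .
\ee
The embeddings $H^{1/2}\subset L^4$ and $H^{3/2}\subset L^\infty$ give
\be\label{R2}
\|R(u,v)\|_{L^2}\le C\big(\|\na u\|_{L^4}\|\na^2v\|_{L^4}+\|\Delta u\|_{L^2}\|\na v\|_{L^\infty}\big)\le C\|\psi\|_3\|v\|_{5/2}.
\ee

Now let $\psi\in L^\infty(0,T;V^3)$ and consider
\be\label{lin}
\pa_tv+u\cdot\na v+\Lambda v=g .
\ee
By \eqref{transport}, $\Lambda+u\cdot\na$ is bounded from $V^{1/2}$ to $V^{-1/2}$, and $(\Lambda v+u\cdot\na v,v)=\|v\|_{1/2}^2$. The theorem of J.-L. Lions on coercive evolution problems (\cite[Chapter 3]{lm}) therefore applies. For $v(t_0)\in L^2$ and $g\in L^2(t_0,T;L^2)$, equation \eqref{lin} has exactly one solution in $L^2(t_0,T;V^{1/2})$. It is continuous in $L^2$, it is the limit of the Galerkin approximations in the eigenfunctions of $\D$, and it is given by Duhamel's formula. We denote by $U(t,t_0)$ the solution operator for $g=0$.

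If $v$ is a Galerkin approximation and $g=0$, then $u\cdot\na v$ and $\Delta v$ both belong to $V^2$. Hence
\[
(u\cdot\na v,\Delta^2v)=(\Delta(u\cdot\na v),\Delta v)=(R(u,v),\Delta v).
\]
Testing with $\Delta^2v$ and using \eqref{R2} and Young's inequality, we find
\be\label{energy}
\frac d{dt}\|v\|_2^2+\|v\|_{5/2}^2\le C\|\psi\|_3^2\|v\|_2^2 .
\ee

\begin{lemma}\label{propagator}
For $0\le s\le s'\le2$ and $0\le t_0<t\le T$,
\be\label{U}
\|U(t,t_0)v_0\|_{s'}\le A(t-t_0)^{-(s'-s)}\|v_0\|_s,\qquad
\|U(\cdot,t_0)v_0\|_{L^2(t_0,T;V^{5/2})}\le A\|v_0\|_2,
\ee
where $A$ depends only on $\Omega$, $T$ and a bound for $\psi$ in $L^\infty(0,T;V^3)$.
\end{lemma}

\begin{proof}
Take $t_0=0$ and work with Galerkin approximations. The $L^2$ norm does not increase, which is the case $(s,s')=(0,0)$. Inequality \eqref{energy} gives the case $(2,2)$ and the second bound. For the case $(0,2)$ we use Nash's argument \cite{nash}. Let $L=C\sup_t\|\psi\|_3^2$, with $C$ from \eqref{energy}. Since $\|v\|_2\le\|v_0\|_0^{1/5}\|v\|_{5/2}^{4/5}$, the function $Y=e^{-Lt}\|v\|_2^2$ satisfies $Y'\le-\|v_0\|_0^{-1/2}Y^{5/4}$. Hence $Y\le(4/t)^4\|v_0\|_0^2$. The other cases follow by interpolation between these three.
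\end{proof}

\begin{lemma}\label{local}
{\rm (a)} For $\theta_0\in V^2$ there is a solution $\theta\in L^\infty(0,T;V^2)$ of \eqref{sqg} with $T=c\|\theta_0\|_2^{-2}$.

{\rm (b)} Let $\theta\in L^\infty(0,T;V^2)$ be a solution and let $\frac52<m<\frac72$. Then $\theta\in L^2(0,T;V^{5/2})$, and $\theta\in L^\infty(\varepsilon,T;V^m)$ for all $\varepsilon>0$. The bounds depend only on $\Omega,m,\varepsilon,T$ and a bound for $\theta$ in $L^\infty(0,T;V^2)$. If $\theta_0\in V^m$, then $\theta\in L^\infty(0,T;V^m)$.
\end{lemma}

\begin{proof}
(a) The Galerkin approximations of \eqref{sqg} satisfy \eqref{energy} with $\|\psi\|_3=\|v\|_2$. They are thus bounded in $V^2$ up to the stated time. Their time derivatives are bounded in $V^1$ by \eqref{transport}. A subsequence converges in $C([0,T];V^1)$, and its limit is a solution.

(b) Take $\psi=\Lambda^{-1}\theta$. Then $\theta(t)=U(t,0)\theta_0$, so $\theta\in L^2(0,T;V^{5/2})$. By \eqref{leibniz} and \eqref{R2}, $w=\Delta\theta\in L^2(0,T;V^{1/2})$ solves
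\be\label{weq}
\pa_tw+u\cdot\na w+\Lambda w=-R,\qquad R=R(u,\theta)\in L^2(0,T;L^2).
\ee
Consequently
\be\label{duhamel}
w(t)=U(t,t_0)w(t_0)-\int_{t_0}^tU(t,t')R(t')\,dt' .
\ee
Choose $\sigma\in(0,\frac12)$ with $m-2<1+\sigma$. By \eqref{U} and the Cauchy--Schwarz inequality, the integral in \eqref{duhamel} is bounded in $V^\sigma$. Taking $t_0=0$, we see that $\theta$ is bounded in $V^{2+\sigma}$ on $[\varepsilon/2,T]$.

Multiplication by a function in $H^{1+\sigma}$ is bounded on $L^2$ and on $H^1$, and therefore on $H^\sigma=V^\sigma$. It follows that $\|R\|_\sigma\le C\|\theta\|_{2+\sigma}^2$. We use \eqref{duhamel} again, now with $t_0=\varepsilon/2$. The norm of $U(t,t'):V^\sigma\to V^{m-2}$ is at most $A(t-t')^{-(m-2-\sigma)}$, which is integrable. So $w$ is bounded in $V^{m-2}$ on $[\varepsilon,T]$.

If $\theta_0\in V^m$, then $U(t,0)w(0)$ is bounded in $V^{m-2}$ on $[0,T]$, and both steps work with $\varepsilon=0$.
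\end{proof}

A solution as in (b) is continuous in $L^2$. By interpolation and Sobolev embedding,
\be\label{reg}
\theta\in C([0,T];C^\alpha(\Ob)),\qquad \theta\in C((0,T];V^m)\quad\text{for all }m<\tfrac72 .
\ee
In particular $\theta,u\in C((0,T];C^2(\Ob))$. The equation then shows that $\theta\in C^1(\Ob\times(0,T])$, and \eqref{sqg} holds pointwise up to the boundary.

\section{H\"older regularity}\label{holder}

\begin{prop}\label{calpha}
Every solution $\theta\in L^\infty(0,T;V^2)$ satisfies $\|\theta(t)\|_{C^\alpha}\le K$ on $[0,T]$, with $K$ as in \eqref{K}.
\end{prop}

\begin{proof}
We may assume $M=\|\theta_0\|_{L^\infty}>0$. For constants $\gamma,B>0$ to be chosen, consider the admissible modulus
\[
\omega(\xi)=\gamma\,\varphi\big(B\rho(\xi)^\alpha\big),\qquad\varphi(\zeta)=\log\big(1+\log(1+\zeta)\big).
\]

1) \emph{Choice of $\gamma$.} Let $0<\xi\le\operatorname{diam}\Omega$ and $\zeta=B\rho(\xi)^\alpha$. In this range $c\le\frac\xi\zeta\frac{d\zeta}{d\xi}\le1$, with $c$ independent of $B$. Hence
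\[
\xi\omega'(\xi)\le\gamma\zeta\varphi'(\zeta)\le\frac{\gamma}{1+\log(1+\zeta)}
\]
and
\[
\int_0^\xi\frac{\omega(\eta)}\eta\,d\eta\le C\gamma\int_0^\zeta\frac{\varphi(\eta)}{\eta}\,d\eta\le C\omega(\xi)\big(1+\log(1+\zeta)\big).
\]
For the last step, note that the integral of $\varphi(\eta)/\eta$ is at most $\zeta\le C\varphi(\zeta)$ if $\zeta\le1$, and at most $1+\varphi(\zeta)\log\zeta$ if $\zeta>1$. Multiplying the two estimates and using Lemma \ref{velocity}, we find that whenever $\theta(t)$ obeys $\omega$,
\be\label{drift}
\omega'(\xi)\,|u(x,t)-u(y,t)|\le C_1\gamma\,\frac{\omega(\xi)}\xi,\qquad\xi=|x-y| .
\ee
We fix $\gamma=\gamma(\Omega,\alpha)$ so that $C_1\gamma$ is smaller than the constant $c$ of Corollary \ref{twopoint}.

2) \emph{Choice of $B$.} We have $|\theta_0(x)-\theta_0(y)|\le\min\{2M,H\rho(|x-y|)^\alpha\}$ with $H=C[\theta_0]_\alpha$. Define $\zeta_*$ by $\gamma\varphi(\zeta_*)=4M$, and take $B=\zeta_*H/(2M)$. By concavity, $\gamma\varphi(\zeta)\ge4M\min\{1,\zeta/\zeta_*\}$. Thus $\omega\ge2\min\{2M,H\rho^\alpha\}$, and $\theta_0$ obeys $\omega/2$.

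3) \emph{The modulus is preserved.} Let
\[
Q(t)=\sup_{x\ne y}\frac{|\theta(x,t)-\theta(y,t)|}{\omega(|x-y|)} .
\]
On $[0,\operatorname{diam}\Omega]$, $\omega$ is bounded below by a positive multiple of $\xi^\alpha$. So $Q$ is continuous by \eqref{reg}, and $Q(0)\le\frac12$. Suppose that $Q$ first reaches $1$ at a time $t_1>0$. Since $\theta(t_1)$ is Lipschitz and $\xi/\omega(\xi)\to0$ as $\xi\to0$, the supremum is attained. That is, there are $x,y\in\Ob$ with $\xi=|x-y|>0$ and $\theta(x,t_1)-\theta(y,t_1)=\omega(\xi)$.

Let $X(t),Y(t)$ be the trajectories of $u$ with $X(t_1)=x$ and $Y(t_1)=y$. They stay in $\Ob$, because $u$ is Lipschitz and tangent to $\pa\Omega$. The function
\[
G(t)=\theta(X(t),t)-\theta(Y(t),t)-\omega(|X(t)-Y(t)|)
\]
is negative for $t$ slightly less than $t_1$ and vanishes at $t_1$, so its left derivative satisfies $G'(t_1)\ge0$. But the equation, Corollary \ref{twopoint} and \eqref{drift} give, at time $t_1$,
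\[
G'=-\big(\Lambda\theta(x)-\Lambda\theta(y)\big)-\omega'(\xi)\,\frac{x-y}{\xi}\cdot\big(u(x)-u(y)\big)\le(C_1\gamma-c)\frac{\omega(\xi)}\xi<0 .
\]
This contradiction shows that $\theta(t)$ obeys $\omega$ on $[0,T]$.

Finally, $\omega(\xi)\le\gamma B(\xi/r)^\alpha$, and
\[
\gamma B=\frac{2H\zeta_*}{\varphi(\zeta_*)}\le CH(1+\zeta_*)\le CH\exp\big(e^{4M/\gamma}\big).
\]
This bounds $[\theta(t)]_\alpha$, and hence $\|\theta(t)\|_{C^\alpha}$, because $\theta(t)$ vanishes on $\pa\Omega$.
\end{proof}

\section{Global Existence and Higher Regularity}\label{global}

\begin{prop}\label{w2p}
Let $\theta\in L^\infty(0,T;V^2)$ be a solution with $\|\theta(t)\|_{C^\alpha}\le K$ on $[0,T]$, and let $p=4/\alpha$. Then for $0<t\le T$,
\be\label{higher}
\|\theta(t)\|_{W^{2,p}}\le C(1+K)^C\big(1+t^{-(2-\alpha)}\big),\qquad
\|\theta(t)\|_{C^{1+\frac\alpha2}}\le C(1+K)^{\frac3\alpha}\big(1+t^{-\kappa}\big),
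\ee
where $\kappa=\frac{(2-\alpha)^2}{4-3\alpha}<1$ and $C$ does not depend on $T$.
\end{prop}

\begin{proof}
Let $w=\Delta\theta$, $N(t)=\|w(t)\|_{L^p}$ and $Z=N/K$. The stream function $\psi=\Lambda^{-1}\theta$ solves $\Delta\psi=\Lambda^{-1}w$, and $\|\Lambda^{-1}w\|_{W^{1,p}}\le CN$ by (C) and Poincar\'e's inequality. Elliptic regularity gives
\[
\|\theta\|_{W^{2,p}}+\|u\|_{W^{2,p}}\le CN .
\]
Next, $\theta$ obeys $CK\rho^\alpha$ and $u$ has mean zero, so $\|u\|_{C^\alpha}\le CK$ by Lemma \ref{velocity}. We interpolate between $C^\alpha$ and $W^{2,p}\subset C^{2-\alpha/2}$ to obtain
\be\label{interp}
\|\theta\|_{C^\beta}+\|u\|_{C^\beta}\le CK\,Z^{\frac{\beta-\alpha}{2-3\alpha/2}},\qquad\beta\in\{1,\,1+\tfrac\alpha2\}.
\ee
The case $\beta=1$ bounds the right side of \eqref{weq}:
\be\label{Rp}
\|R\|_{L^p}\le C\big(\|\na u\|_{L^\infty}+\|\na\theta\|_{L^\infty}\big)N\le CKZ^aN,\qquad a=\frac{1-\alpha}{2-3\alpha/2}.
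\ee

By \eqref{reg} and \eqref{weq}, $w\in C((0,T];H_0^1\cap L^\infty)\cap C^1((0,T];L^2)$. At a time when $N>0$, let $\ell(g)=\int_\Omega g\,|w|^{p-2}w\,dx$. This functional is bounded on $L^2$, and $\ell(w)=N^p$. By (B) and \eqref{deriv},
\[
\ell(e^{\tau\D}w)\le N^{p-1}\|\Delta e^{\tau\D}\theta\|_{L^p}\le N^{p-1}\min\{N,\,CK\tau^{\frac\alpha2-1}\}.
\]
Lemma \ref{damping}, with $\tau_0=(2C/Z)^{2/(2-\alpha)}$, yields
\be\label{Lp}
\ell(\Lambda w)\ge cZ^bN^p,\qquad b=\frac1{2-\alpha}.
\ee
We apply $\ell$ to \eqref{weq}. The transport term vanishes, and \eqref{Rp} and \eqref{Lp} give
\[
Z'\le-cZ^{1+b}+CKZ^{1+a},\qquad\text{with}\quad b-a=\frac{\alpha(3-2\alpha)}{(2-\alpha)(4-3\alpha)}>0 .
\]
Above the level $Z_*=(2CK/c)^{1/(b-a)}$ we have $Z'\le-\frac c2Z^{1+b}$. So if $Z(t)>Z_*$, then $Z>Z_*$ on all of $(0,t]$, and integration gives $Z(t)^{-b}\ge cbt/2$. In every case
\[
Z(t)\le C\big(t^{-(2-\alpha)}+K^{\frac1{b-a}}\big).
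\]
This is the first bound in \eqref{higher}. Inserting it in \eqref{interp} with $\beta=1+\frac\alpha2$, we get
\[
\|\theta(t)\|_{C^{1+\frac\alpha2}}\le CK\Big(t^{-\kappa}+K^{\frac{(2-\alpha)^2}{\alpha(3-2\alpha)}}\Big).
\]
The exponent of $K$ inside the parentheses is less than $2/\alpha$, and the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{globreg}]
Let $\theta_0\in V^2$. Lemma \ref{local}(a) provides a local solution. By Propositions \ref{calpha} and \ref{w2p}, with $\alpha=\frac12$ say, $\|\theta(t)\|_2$ is bounded away from $t=0$, independently of the length of the interval of existence. Lemma \ref{local}(a) then extends the solution by steps of a fixed length, so it is global and belongs to $L^\infty(0,\infty;V^2)$. By \eqref{higher}, $\na\theta\in L^1(0,T;L^\infty)$, and Lemma \ref{unique} gives uniqueness.

If $\theta_0\in H^m$ with $\frac52<m<\frac72$ and $\Delta\theta_0=0$ on $\pa\Omega$, then $\theta_0\in V^m$ by (A). Lemma \ref{local}(b) gives $\theta\in L^\infty(0,T;V^m)\subset L^\infty(0,T;H_0^1\cap H^m)$. The interior statement is Proposition \ref{interior} below.
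\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
Let $\theta_0^n=e^{\D/n}\theta_0\in V^2$. By Lemma \ref{preserve}, $[\theta_0^n]_\alpha\le C[\theta_0]_\alpha$, and $\|\theta_0^n\|_{L^\infty}\le\|\theta_0\|_{L^\infty}$. The corresponding global solutions $\theta^n$ satisfy the bounds of Propositions \ref{calpha} and \ref{w2p} uniformly in $n$. As $\kappa<1$, Lemma \ref{unique} shows that $(\theta^n)$ is a Cauchy sequence in $C([0,T];L^2)$. It is also bounded in $L^\infty(\varepsilon,\infty;V^2)$ for every $\varepsilon>0$. Its limit $\theta$ is therefore a solution and satisfies the same bounds. This proves \eqref{main}, and Lemma \ref{unique} gives uniqueness.

Applied on time intervals of length at most $2$, Lemma \ref{local}(b) bounds $\theta$ in $L^\infty(\varepsilon,\infty;V^m)$ for all $m<\frac72$ and $\varepsilon>0$. Since $\frac d{dt}\|\theta\|_0^2=-2\|\theta\|_{1/2}^2\le-c\|\theta\|_0^2$, the $L^2$ norm decays exponentially. By interpolation, so does $\|\theta\|_s$ for $s<\frac72$. Smoothness in $\Omega$ follows from Proposition \ref{interior}.
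\end{proof}

\section{Appendix 1: Interior regularity}

\begin{prop}\label{interior}
Let $\theta\in L^\infty(0,T;V^2)$ be a solution. Then $\theta(t)\in C^\infty(\Omega)$ for $t>0$. If $\theta_0\in H^m_{loc}(\Omega)$ with $m\ge\frac52$, then $\theta\in L^\infty(0,T;H^m_{loc}(\Omega))$.
\end{prop}

\begin{proof}
Let $\chi,\tilde\chi\in C_c^\infty(\Omega)$, with $\tilde\chi=1$ on an open set $O\supset\operatorname{supp}\chi$. Let $\Lambda_0$ be the square root of $-\Delta$ in $\Rr^2$. Constants now depend on the cutoffs.

1) For $f\in L^2(\Omega)$, the function $q(\tau)=e^{\tau\D}f-e^{\tau\Delta_{\Rr^2}}(\tilde\chi f)$ is bounded in $L^2(O)$ and tends to zero there as $\tau\to0$. Extended by zero to $\tau<0$, it solves the heat equation in $O\times\Rr$. By interior estimates, on compact subsets of $O$ each derivative $\na^kq(\tau)$ is bounded by $C_k\tau\|f\|_{L^2}$ for $\tau\le1$. For $\tau\ge1$ it is bounded by $C_k\tau^{-1}\|f\|_{L^2}$, by the decay of the two semigroups. We insert this in \eqref{rep} and in the same formulas for $\Lambda_0^{\pm1}$. It follows that $f\mapsto\Lambda^{\pm1}f-\Lambda_0^{\pm1}(\tilde\chi f)$ is bounded from $L^2(\Omega)$ to $H^k_{loc}(O)$ for all $k$.

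2) Suppose that $s>2$, $\theta\in L^2(0,T;H^s_{loc})$ and $\theta_0\in H^s_{loc}$. By step 1 and the boundedness of $\na\Lambda_0^{-1}$ on $H^s(\Rr^2)$, we have $u\in L^2(0,T;H^s_{loc})$. The function $v=\chi\theta$ solves, in $\Rr^2$,
\[
\pa_tv+\tilde\chi u\cdot\na v+\Lambda_0v=g:=\theta\,u\cdot\na\chi+[\Lambda_0,\chi](\tilde\chi\theta)-\chi\big(\Lambda\theta-\Lambda_0(\tilde\chi\theta)\big).
\]
The commutator $[\Lambda_0,\chi]$ is bounded on $H^s(\Rr^2)$, and this space is an algebra. So both $\tilde\chi u$ and $g$ belong to $L^1(0,T;H^s(\Rr^2))$. For $s>2$, the Kato--Ponce inequality \cite{kp} gives
\[
|(\tilde\chi u\cdot\na h,h)_{H^s}|\le C\|\tilde\chi u\|_{H^s}\|h\|_{H^s}^2 .
\]
Hence the Fourier truncations of this linear problem are bounded in $L^\infty(0,T;H^s)\cap L^2(0,T;H^{s+1/2})$. Their limit equals $v$ by the $L^2$ energy estimate, because $\na(\tilde\chi u)\in L^1(0,T;L^\infty)$. We conclude that
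\[
\theta\in L^\infty(0,T;H^s_{loc})\cap L^2(0,T;H^{s+1/2}_{loc}).
\]

3) By Lemma \ref{local}(b), $\theta\in L^2(0,T;H^{5/2})$. Starting from $s=\frac52$ and increasing $s$ by at most $\frac12$ at a time, we reach $s=m$. With no assumption on $\theta_0$, we start each step at a slightly later time at which $\theta(t)\in H^s_{loc}$. This gives smoothness for $t>0$.
\end{proof}

\section{Appendix 2: Obstructions at the boundary}

\begin{proof}[Proof of Proposition \ref{sharp}]
(i) By \eqref{reg}, $\Delta\theta(t)=0$ on $\pa\Omega$ for $t>0$. If $\theta$ is bounded in $H^m$, then $\theta(t)\to\theta_0$ weakly in $H^m$ as $t\to0$. For $m>\frac52$ the map $f\mapsto\Delta f|_{\pa\Omega}$ is bounded from $H^m$ to $L^2(\pa\Omega)$. Hence $\Delta\theta_0=0$ on $\pa\Omega$.

(ii) Let $\theta_0$ be a finite sum of eigenfunctions, with velocity $u_0$, and suppose that $\theta\in L^\infty(0,T;H^{7/2})$. We first show that
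\be\label{hidden}
\Delta(u_0\cdot\na\theta_0)=0\quad\text{on }\pa\Omega .
\ee
By Lemma \ref{local}(b), $\theta\in C([0,T];V^m)$ for all $m<\frac72$. Thus $R=R(u,\theta)$ is continuous on $\Ob\times[0,T]$, and $w=\Delta\theta\in C([0,T];H_0^1)$. Our assumption and (A) give $w\in L^\infty(0,T;V^{3/2})$. By \eqref{transport} and \eqref{weq},
\[
\int_0^tR\,dt'=w(0)-w(t)-\int_0^t(u\cdot\na w+\Lambda w)\,dt'\in V^{1/2}.
\]
A function $f\in C(\Ob)\cap V^{1/2}$ vanishes on $\pa\Omega$, since $f^2/d$ is integrable. Dividing by $t$ and letting $t\to0$, we find $R(u_0,\theta_0)=0$ on $\pa\Omega$. Also $u_0\cdot\na\Delta\theta_0=0$ there, because $u_0$ is tangent and $\Delta\theta_0$ vanishes. Now \eqref{hidden} follows from \eqref{leibniz}.

It remains to violate \eqref{hidden} in the unit disk. Use polar coordinates $(\varrho,\vartheta)$, and let $\lambda<\mu$ be the first positive zeros of the Bessel functions $J_0$ and $J_1$. Put
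\[
f(\varrho)=J_0(\lambda\varrho),\qquad k(\varrho)=J_1(\mu\varrho),\qquad\theta_0=f(\varrho)+k(\varrho)\cos\vartheta .
\]
Then $\Lambda^{-1}\theta_0=\lambda^{-1}f+\mu^{-1}k\cos\vartheta$, and
\[
u_0\cdot\na\theta_0=\Big(\frac1\mu-\frac1\lambda\Big)h\,k\sin\vartheta,\qquad h=\frac{f'}{\varrho}.
\]
At $\varrho=1$ we have $f=k=0$. The eigenvalue equations give $f''+f'=k''+k'=0$ there, and so $h'=-2f'$. Therefore, at $\varrho=1$,
\[
\Delta(hk\sin\vartheta)=\big((hk)''+(hk)'-hk\big)\sin\vartheta=2h'k'\sin\vartheta=-4f'(1)k'(1)\sin\vartheta .
\]
This is not identically zero, because the positive zeros of $J_0$ and $J_1$ are simple.
\end{proof}

The last computation exhibits two eigenfunctions $f_1,f_2$ for which $\Delta(\na^\perp f_1\cdot\na f_2)$ does not vanish on $\pa\Omega$. Thus the lemma on boundary values of Poisson brackets in \cite[Section 8]{cin}, which is used there for higher regularity, holds for a flat boundary but not in the disk.

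\end{document}
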